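\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Entropy, multiplicity and degree of adapted shifts]{Entropy, Multiplicity and the Degree of Adapted Shifts on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
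By a theorem of \"Ust\"unel, an adapted shift $U=I_W+u$ of the Wiener space which has finite energy and satisfies the Girsanov condition is invertible exactly when its energy equals the relative entropy of its law. We attach to every adapted shift a degree $m$ with values in $\{1,2,\ldots,\infty\}$ and prove, with no further hypothesis, that
$$
\half E[|u|_H^2]+\calI(U)=H(U\mu|\mu)+E[\log m]\,,
$$
where $\calI(U)$ is the conditional entropy of the Wiener path given $U$. For $N$-to-one Girsanov shifts, $N\geq2$, with any prescribed law of finite entropy equivalent to $\mu$, the excess of energy over entropy takes precisely the values in $(0,(N-1)\log 2)$. When the Girsanov condition is dropped, every $\nu\ll\mu$ is the law of an almost surely invertible adapted shift. The least energy of such a shift is $H(\nu|\mu)+\theta(\nu)\log2$, where $\theta(\nu)$ is the probability that the innovation fails to determine the path.
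\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,H,\mu)$ be the classical Wiener space and let $U=I_W+u$ be an adapted shift: $u$ takes its values in the Cameron--Martin space $H$ and its derivative $\dot u$ is adapted. The law $\nu=U\mu$ has a density $L$ with respect to $\mu$, and we say that $U$ represents $\nu$. The entropy $H(\nu|\mu)=E[L\log L]$ never exceeds the kinetic energy $\calE(U)=\half E[|u|_H^2]$. Call $U$ a Girsanov shift if $E[\rho(-\delta u)]=1$, where
$$
\rho(-\delta u)=\exp\left(-\int_0^1(\dot u_s,dW_s)-\half\int_0^1|\dot u_s|^2ds\right).
$$
The main theorem of \"Ust\"unel \cite[Theorem 7]{U09}, see also \cite{U08}, states that a Girsanov shift of finite energy is almost surely invertible if and only if the excess
$$
\Delta(U)=\calE(U)-H(U\mu|\mu)
$$
vanishes. The example of Tsirelson \cite{Tsi} shows that it need not vanish. We ask what the excess is in general, how it is tied to the number of preimages of a point, and which values it can take when $\nu$ is prescribed.

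The case $\Delta=0$ has been much studied. Lassalle \cite{L12} and \"Ust\"unel \cite{U14} removed the Girsanov condition; the criterion then characterizes the existence of an \emph{adapted} left inverse (see Remark \ref{rem-adapted}). Hartmann \cite{Har} extended it to diffusions and other reference measures, and Lassalle \cite{L13} interpreted it as a statement about causal transport. It is also implicit in \cite{U09} that $\Delta$ is half the mean square error in the causal estimation of $\dot u$ from $U$. As far as we know, none of these works bounds a nonzero excess in terms of the fibres of $U$.

Our first result is an exact formula. Let $\hat p(w)$ be the conditional probability of the path $w$ given its image $U(w)$, and let $\calI(U)=-E[\log\hat p]$ be the information lost by $U$. We prove that for every adapted shift
$$
m=\frac{1}{\hat p\cdot L\circ U\cdot\rho(-\delta u)}
$$
is almost surely a positive \emph{integer} or $+\infty$ (Theorem \ref{degree-thm}). We call it the degree of $U$. It is the product of the numbers of branches into which the fibre of $U$ splits in the course of time. It follows (Theorem \ref{entropy-thm}) that
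$$
\calE(U)+\calI(U)=H(U\mu|\mu)+E[\log m]\,.
$$
For a Girsanov shift which is at most $N$-to-one we also have $m\leq2^{N-1}$, whence
$$
H(U\mu|\mu)\leq\half E[|u|_H^2]\leq H(U\mu|\mu)+(N-1)\log 2\,.
$$
The case $N=1$ is the equality of \cite{U09}. One might have expected $\log N$ on the right, but $(N-1)\log2$ is the best constant.

We then determine all the possible values of the excess. Write $L=\rho(-\delta v)$ on $\{L>0\}$, so that $\nu$ is the law of a weak solution of
\begin{equation}\label{sde}
dX_t=-\dot v_t(X)\,dt+dB_t\,,\qquad X_0=0\,,
\end{equation}
and let $\theta(\nu)$ be the probability that the conditional law of $X$ given $B$ is not a Dirac mass. Thus $\theta(\nu)=0$ when the solution is strong, and $\theta(\nu)=1$ in Tsirelson's example. Fix any $\nu$ of finite entropy. As $U$ runs through the $N$-to-one shifts of finite energy which represent $\nu$, the range of $\Delta(U)$ is the following:
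$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & N=1 & 2\leq N\leq\infty\\ \hline
\text{Girsanov shifts }(\nu\sim\mu) & \{0\}\text{ if }\theta(\nu)=0,\ \ \emptyset\text{ otherwise} & (0,(N-1)\log2)\\ \hline
\text{all adapted shifts} & [\theta(\nu)\log2,\infty) & (0,\infty)
\end{array}
$$
The upper left entry is due to \cite{U09}; the other three are proved in Sections \ref{finite-sec} and \ref{minimal-sec}. The lower left entry says that the lack of a strong solution never prevents $\nu$ from being represented by an invertible adapted shift, and that the extra energy required is exactly $\theta(\nu)\log2$, at most one bit. More generally we find all the possible pairs $(\Delta(U),\calI(U))$ (Theorem \ref{region-thm}).

These existence statements come from Theorem \ref{two-thm}, which represents every $\nu\ll\mu$ by a shift of degree two, with prescribed weights on the two preimages. The representation of densities by adapted shifts was studied by \"Ust\"unel and Zakai, and is surveyed in \cite[Section 3]{FUZ}, where the representable laws are shown to be dense in total variation and their characterization is left open. Here we need the exact law, and also control of the fibres and of the energy. Our proof uses Baire's theorem and does not give an explicit drift.

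Several ideas have earlier sources. For Markov chains indexed by $\mathbb Z$, Brossard and Leuridan \cite[Theorem 3]{BL} proved that the law of the chain, given the noise and the tail field, is diffuse or uniform on a finite set; see \cite{YY} for Tsirelson's equation in discrete time. Theorem \ref{degree-thm} is a continuous time counterpart, in which splitting may occur at many random times and the conditional law need not be uniform. The two-point extension of Section \ref{two-sec} is modelled on the sign version of Tsirelson's equation, attributed to Vinokurov in \cite{BL}. The use of repeated trials near time zero to make a Brownian motion generate a filtration recalls \'Emery and Schachermayer \cite{ES}. Obtaining an isomorphism as a generic point of a space of couplings is a device from ergodic theory, due to Burton and Rothstein.

\section{Preliminaries and notation}

We take $W=C_0([0,1],\R^d)$ with the supremum norm, and $E$ is the expectation under $\mu$. The restriction of a path $w$ to $[0,t]$ is written $w|_t$. The filtration of the coordinate process $(W_t)$ is $(\calB_t)$, and its $\mu$-augmentation is $(\calF_t)$. We denote by $L^0_a(\mu,H)$ the space of $H$-valued random variables with predictable derivative, and by $L^2_a(\mu,H)$ the square integrable ones. The exponential $\rho(-\delta u)$ with integrals taken over $[0,t]$ is written $\rho_t(-\delta u)$. We shall use three standard facts, for which we refer to \cite{RY} and \cite[Chapter I]{JS}.

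\smallskip
\noindent{\bf (A)} Every $(\calF_t)$-optional process is predictable, and is therefore indistinguishable from a $(\calB_t)$-predictable process. The value of the latter at $(t,w)$ depends only on $t$ and $w|_t$. We always take such versions of drifts and density processes. For any probability on $W$, a stopping time of the augmented filtration is almost surely equal to a $(\calB_{t+})$-stopping time.

\smallskip
\noindent{\bf (B)} If $B$ is a Brownian motion of some filtration and $X$ is continuous and adapted to that filtration, the conditional law of $X|_t$ given $B$ is its conditional law given $B|_t$. This is because the later increments of $B$ are independent of $(X|_t,B|_t)$.

\smallskip
\noindent{\bf (C)} Let $Y$ be a Brownian motion on a filtered space $(\Omega,(\calG_t),Q)$ on which every martingale is a constant plus a stochastic integral with respect to $Y$. Let $P\ll Q$ be a probability, with density process $K_t=1+\int_0^t(J_s,dY_s)$, and put $b=J/K$ where $K>0$. On $\{K_t>0\}$ we have $\inf_{s\leq t}K_s>0$ and
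$$
K_t=\exp\left(\int_0^t(b_s,dY_s)-\half\int_0^t|b_s|^2ds\right).
$$
The \emph{innovation} $B=Y-\int_0^\cdot b_sds$ is a $(P,(\calG_t))$-Brownian motion, and
\begin{equation}\label{follmer}
H(P|Q)=\half E_P\int_0^1|b_s|^2ds\ \in[0,\infty]\,.
\end{equation}
This is F\"ollmer's formula \cite{Fol}; it follows by stopping the expression for $\log K$ when $\int|b|^2$ reaches $n$. By convention $B|_t=0$ on $\{K_t=0\}$.

\begin{lemma}\label{cont-lemma}
In the setting of {\rm (C)}, let $M^n=\int_0^\cdot(J^n_s,dY_s)$ be martingales and let $s_n\in[0,1]$ be such that $E_Q|M^n_{s_n}|\to0$. Then $\sup_{t\leq s_n}|M^n_t|$ and $\int_0^{s_n}|J^n_s|^2ds$ tend to zero in $Q$-probability. In particular, if $P^n\ll Q$ and $P^n\to P$ in total variation on $\calG_r$, then the innovations satisfy $B^n|_r\to B|_r$ uniformly, in $P$-probability.
\end{lemma}

\begin{proof}
Doob's inequality handles the supremum. Stopping $M^n$ when $|M^n|$ reaches $c$ gives
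$$
Q\Big(\int_0^{s_n}|J^n_s|^2ds>c\Big)\leq c+Q\Big(\sup_{t\leq s_n}|M^n_t|\geq c\Big),
$$
which handles the integral. For the last claim apply this to the difference of the density processes, and use $\inf_{t\leq r}K_t>0$, $P$-a.s.
\end{proof}

Apply (C) to a probability $\nu=L\cdot\mu$ on $W$, with density process $(L_t)$, and set $\dot v=-b$. The innovation is $V=I_W+v$, and $V\nu=\mu$. Let $\Pi(y,\cdot)$ be the conditional law of the path given $V=y$, under $\nu$, and define
$$
\theta(\nu)=\mu\{y:\ \Pi(y,\cdot)\text{ is not a Dirac mass}\}\,.
$$
By (B), $\theta(\nu)=0$ means that this solution of (\ref{sde}) is strong.

An \emph{adapted shift} is a map $U=I_W+u$ with $u\in L^0_a(\mu,H)$. Let $u^n$ be obtained by setting $\dot u$ equal to zero once $\int_0^t|\dot u_s|^2ds$ has reached $n$. Then $U^n=I_W+u^n$ is a Girsanov shift, and
\begin{equation}\label{local}
U^n=U\quad\text{and}\quad\rho(-\delta u^n)=\rho(-\delta u)\qquad\text{a.s. on }A_n=\{|u|_H^2<n\}\,.
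\end{equation}
In particular $U\mu\ll\mu$. We also have, for every adapted shift,
\begin{equation}\label{energy}
\calE(U)=E[-\log\rho(-\delta u)]\,.
\end{equation}
This is clear if $\calE(U)<\infty$. In general $\rho_t(-\delta u)$ is a supermartingale, so by Jensen's inequality the right side is at least $\calE(U^n)$, which increases to $\calE(U)$.

\begin{definition}
Let $p(y,dx)$ be the conditional law of the path given $U=y$, under $\mu$. Put
$$
\hat p(w)=p(U(w),\{w\})\,,\qquad\calI(U)=-E[\log\hat p]\in[0,\infty]\,.
$$
The \emph{multiplicity} $N_U(y)$ is the least cardinality of a finite set carrying $p(y,\cdot)$, or $\infty$ if there is no such set. We say that $U$ is \emph{$N$-to-one} if $N_U=N$ almost surely for $U\mu$, and \emph{invertible} if it is one-to-one in this sense.
\end{definition}

Thus $U$ is invertible if and only if $\calI(U)=0$, and if and only if there is a measurable $S$ with $S\circ U=I_W$ $\mu$-a.s. In that case $U\circ S=I_W$ $U\mu$-a.s. As in \cite{U09}, we do not ask $S$ to be adapted. We shall use the following known result.

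\begin{theorem}[{\cite[Theorems 7 and 8]{U09}, \cite[Theorems 2 and 3]{U14}}]\label{known-thm}
If $u\in L^2_a(\mu,H)$, then $\Delta(U)\geq0$, and $\Delta(U)=0$ implies that $U$ is invertible.
\end{theorem}

For $r<1$ let $\Theta_rw(s)=(1-r)^{-1/2}\big(w(r+(1-r)s)-w(r)\big)$. Given $A\in\calB_r$ and an adapted shift $T$, let $T_{r,A}$ be the adapted shift which is the identity off $A$ and which, on $A$, keeps $w|_r$ and replaces $\Theta_rw$ by $T(\Theta_rw)$.

\begin{lemma}\label{op-lemma}
Let $U$ and $T$ be adapted shifts of finite energy, with $T\mu=\mu$.
\begin{itemize}
\item[(i)] $U\circ T$ is an adapted shift representing $U\mu$, and it is a Girsanov shift if $U$ and $T$ are. We have $\calE(U\circ T)=\calE(U)+\calE(T)$ and $\calI(U\circ T)=\calI(U)+\calI(T)$. If $U$ has finite multiplicity, then $N_{U\circ T}(y)$ is the sum of $N_T(x)$ over the atoms $x$ of $p_U(y,\cdot)$.
\item[(ii)] $T_{r,A}$ preserves $\mu$, and it is a Girsanov shift if $T$ is. Its energy is $\mu(A)\calE(T)$ and, if $\mu(A)>0$, its lost information is $\mu(A)\calI(T)$. Its multiplicity is $N_T\circ\Theta_r$ on $A$ and $1$ elsewhere.
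\end{itemize}
\end{lemma}

\begin{proof}
If $T=I_W+a$, then $U\circ T=I_W+a+u\circ T$ and
$$
\rho(-\delta(a+u\circ T))=\rho(-\delta a)\;\rho(-\delta u)\circ T\,.
$$
With (\ref{energy}) and the Girsanov theorem for $T$, this gives the claims on the energy and on the Girsanov condition. Next, $p_{U\circ T}(y,\cdot)=\int p_U(y,dx)\,p_T(x,\cdot)$, and the measures $p_T(x,\cdot)$ live on the disjoint sets $T^{-1}\{x\}$. Hence $\hat p_{U\circ T}=\hat p_T\cdot\hat p_U\circ T$, and the rest of (i) follows. Part (ii) holds because $\Theta_r$ has law $\mu$ and is independent of $\calB_r$.
\end{proof}

\section{The degree of an adapted shift}

Let $U$ be an adapted shift and $L=dU\mu/d\mu$. Define the kernel
$$
q(y,dx)=L(y)\,\rho(-\delta u)(x)\,p(y,dx)\,.
$$
It is characterized, for $\mu$-almost all $y$, by the identity
\begin{equation}\label{q-char}
\int f(y,x)\,q(y,dx)\,\mu(dy)=E[f(U,I_W)\,\rho(-\delta u)]\,,\qquad f\geq0\,.
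\end{equation}

\begin{definition}
The \emph{degree} of $U$ is the random variable $m\in(0,\infty]$ given by
\begin{equation}\label{jacobi}
\frac1{m(w)}=q(U(w),\{w\})=\hat p(w)\;L(U(w))\;\rho(-\delta u)(w)\,.
\end{equation}
\end{definition}

Since $U|_t$ is a function of $w|_t$, the same definitions can be made on the time interval $[0,t]$. We write $p_t,\hat p_t,q_t,m_t$ for the resulting objects; the density involved is $L_t$ and the exponential is $\rho_t(-\delta u)$.

For $x\in W$ put $[x]_t=\{x':x'|_t=x|_t\}$ and, when $t<1$, $[x]_{t+}=\bigcup_{s>t}[x]_s$. The next lemma is deterministic.

\begin{lemma}\label{tree-lemma}
Let $\lambda$ be a probability on $W$ carried by a Borel set $F$. Assume that
\begin{equation}\label{balance}
\lambda([x']_{t+})=\lambda([x]_{t+})\quad\text{whenever }x,x'\in F,\ t<1,\ x'|_t=x|_t\,.
\end{equation}
If $x$ is an atom of $\lambda$, there are $k\geq0$ and integers $n_1,\ldots,n_k\geq2$ such that $1/\lambda\{x\}=n_1\cdots n_k$. Every set carrying $\lambda$ has at least $1+\sum_i(n_i-1)$ elements.
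\end{lemma}

\begin{proof}
For $x'\in F\setminus\{x\}$ let $s(x')<1$ be the largest $t$ with $x'|_t=x|_t$. Call $C(x')=[x']_{s(x')+}$ a branch leaving $x$ at time $s(x')$. A path in $C(x')$ agrees with $x'$ beyond $s(x')$, so it leaves $x$ at the same time and defines the same branch. Hence distinct branches are disjoint; they avoid $x$ and they cover $F\setminus\{x\}$.

By (\ref{balance}), a branch leaving at time $s$ has mass $\lambda([x]_{s+})\geq\lambda\{x\}>0$. There are therefore finitely many branches. Let $s_1<\cdots<s_k$ be their times, and let $n_i-1$ be the number of those leaving at $s_i$. If $k=0$, then $\lambda=\delta_x$. Otherwise
$$
\lambda([x]_{s_i})=n_i\,\lambda([x]_{s_i+})\,,
$$
and up to $\lambda$-null sets we have $[x]_{s_1}=W$, $[x]_{s_i+}=[x]_{s_{i+1}}$ and $[x]_{s_k+}=\{x\}$. This gives the product formula. A set carrying $\lambda$ contains $x$ and meets every branch.
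\end{proof}

\begin{theorem}\label{degree-thm}
Let $U$ be any adapted shift.
\begin{itemize}
\item[(i)] Almost surely $m\in\{1,2,\ldots\}\cup\{\infty\}$, and $m=\infty$ if and only if $\hat p=0$.
\item[(ii)] For each $t\in(0,1]$, the kernel $q_t$ has total mass at most one almost everywhere, and $m_t\leq m$ almost surely.
\item[(iii)] If $U$ is a Girsanov shift, then $m\leq2^{N_U\circ U-1}$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
Since $L\circ U$ and $\rho(-\delta u)$ are almost surely positive and finite, $m=\infty$ is equivalent to $\hat p=0$.

Suppose first that $U$ is a Girsanov shift. Under $Q=\rho(-\delta u)\cdot\mu\sim\mu$, the process $U$ is an $(\calF_t)$-Brownian motion. By (\ref{q-char}), $q$ is the conditional law under $Q$ of the path given $U$, and $q_t$ is that of $w|_t$ given $U|_t$. Consider the nonincreasing process
$$
a_t(w)=q(U(w),[w]_t)\,.
$$
By (B), $a_t=1/m_t$ almost surely for each $t>0$. This proves (ii), and shows that $(a_t)$ is adapted to $(\calF_t)$.

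The process $a_{t+}(w)=q(U(w),[w]_{t+})$ is right continuous and adapted, hence optional. By (A) there is a Borel set $G$ with $\mu(G)=1$ such that
$$
a_{t+}(x)=a_{t+}(x')\quad\text{whenever }x,x'\in G,\ t<1,\ x|_t=x'|_t\,.
$$
For $\mu$-almost every $y$, the probability $\lambda=q(y,\cdot)$ is carried by $F=G\cap U^{-1}\{y\}$. For $x\in F$ we have $a_{t+}(x)=\lambda([x]_{t+})$, so (\ref{balance}) holds. Lemma \ref{tree-lemma} now gives $m=n_1\cdots n_k$ wherever $m<\infty$, which proves (i).

The measures $p(y,\cdot)$ and $q(y,\cdot)$ are equivalent. On $\{N_U\circ U<\infty\}$ we thus have $m<\infty$ almost surely, and
$$
m=\prod_in_i\leq\prod_i2^{n_i-1}\leq2^{N_U\circ U-1}\,.
$$

Now let $U$ be arbitrary, and let $q^n,m^n$ refer to the Girsanov shift $U^n$. By (\ref{local}) and (\ref{q-char}), the measures $q(y,\cdot)$ and $q^n(y,\cdot)$ agree on $A_n$ for $\mu$-almost every $y$. Since $A_n$ increases to a set of full measure, (\ref{q-char}) shows that $q(y,W)\leq1$ almost everywhere. Since $U\mu\ll\mu$, we also get $m=m^n$ almost surely on $A_n$. The same argument on $[0,t]$ bounds the mass of $q_t$ and gives $m_t=m^n_t$ almost surely on $A_n$. So (i) and (ii) pass from $U^n$ to $U$.
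\end{proof}

\section{Relations with entropy}

We first show that the degree cannot be equal to one too often when (\ref{sde}) has no strong solution.

\begin{proposition}\label{theta-prop}
If the adapted shift $U$ represents $\nu$, then $\mu(m\geq2)\geq\theta(\nu)$.
\end{proposition}

\begin{proof}
Let $Z=V\circ U=I_W+z$, where $z=u+v\circ U$. The law of $(U,Z)$ under $\mu$ is that of $(I_W,V)$ under $\nu$; in particular $Z\mu=\mu$. Substituting $U$ in the exponential formula for $L_t$ gives
$$
L_t\circ U\;\rho_t(-\delta u)=\rho_t(-\delta z)\,.
$$
Fix a rational $t\in(0,1]$. Almost surely on $\{m=1\}$ we have $m_t=1$, so that $q_t(U|_t,\cdot)$, whose total mass is at most one, is a Dirac mass. The equivalent probability $p_t(U|_t,\cdot)$ is then a Dirac mass too. Thus $\hat p_t=1$, and (\ref{jacobi}) on $[0,t]$ yields $\rho_t(-\delta z)=1$. Hence, on $\{m=1\}$, the continuous semimartingale $\log\rho_t(-\delta z)$ vanishes identically, and so does its quadratic variation $|z|_H^2$.

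It follows that $\{m=1\}$ is contained, up to a null set, in $C=\{w:Z(w)=w\}$. We have $C\subset Z^{-1}(C)$, and these sets have the same measure, so they coincide almost surely. Therefore $U=U\circ Z$ almost surely on $\{Z\in C\}$. This says that $\Pi(y,\cdot)=\delta_{U(y)}$ for almost all $y\in C$, whence $\mu(m=1)\leq\mu(C)\leq1-\theta(\nu)$.
\end{proof}

\begin{theorem}\label{entropy-thm}
For every adapted shift $U$, with $\nu=U\mu$, we have in $[0,\infty]$
\begin{equation}\label{main}
\calE(U)+\calI(U)=H(\nu|\mu)+E[\log m]\,,
\end{equation}
and $E[\log m]\geq\theta(\nu)\log2$. If $U$ is a Girsanov shift, then also
$$
E[\log m]\leq\log2\int_W(N_U-1)\,d\nu\,.
$$
\end{theorem}

\begin{proof}
If $\mu(\hat p=0)>0$, both sides of (\ref{main}) are infinite. Otherwise (\ref{jacobi}) reads
$$
-\log\rho(-\delta u)-\log\hat p=\log L\circ U+\log m\,.
$$
Each of the four terms has an integrable negative part. Taking expectations and using (\ref{energy}) gives (\ref{main}). The two bounds come from Proposition \ref{theta-prop} and Theorem \ref{degree-thm}.
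\end{proof}

\begin{corollary}\label{bound-cor}
Let $U$ be an adapted shift with $H(U\mu|\mu)<\infty$.
\begin{itemize}
\item[(i)] If $U$ is invertible, then $1/(L\circ U\,\rho(-\delta u))=m$ is almost surely an integer, and $\Delta(U)=E[\log m]$.
\item[(ii)] If $U$ is a Girsanov shift with $N_U\leq N<\infty$, then $U$ has finite energy. Either $U$ is invertible and $\Delta(U)=0$, or
$$
0<\Delta(U)<(N-1)\log2\,.
$$
\end{itemize}
\end{corollary}

\begin{proof}
In (i), $\hat p=1$. In (ii), Theorem \ref{entropy-thm} gives $\Delta(U)+\calI(U)\leq(N-1)\log2$, and we may take $N=1$ if $U$ is invertible. If it is not, then $\calI(U)>0$, and $\Delta(U)>0$ by Theorem \ref{known-thm}.
\end{proof}

\begin{remark}
When the fibres of $U$ are diffuse, both sides of (\ref{main}) are infinite and the formula puts no constraint on $\Delta(U)$. The proof of Theorem \ref{range-thm} shows that every positive value of the excess then occurs.
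\end{remark}

\section{Representability by shifts of degree two}\label{two-sec}

Write $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$ and $\chi(\alpha)=\log2-h(\alpha)$. The function $\chi$ decreases continuously from $\log2$ to $0$ on $[0,\half]$. This section is devoted to the following result.

\begin{theorem}\label{two-thm}
Let $\nu\ll\mu$ be any probability and let $0\leq\alpha<\half$. There is an adapted shift $U$ representing $\nu$, with $m=2$ almost surely, such that
$$
\calE(U)=H(\nu|\mu)+\chi(\alpha)\,,\qquad\calI(U)=h(\alpha)\,.
$$
If $\alpha=0$, it is invertible. If $\alpha>0$, it has the following properties.
\begin{itemize}
\item[(i)] It is two-to-one, and $p(y,\cdot)$ has weights $\alpha$ and $1-\alpha$.
\item[(ii)] It is a Girsanov shift if $\nu\sim\mu$.
\item[(iii)] For every $c<1-\alpha$ there are $r<1$ and $A\in\calB_r$, with $\mu(A)>c$, such that $A$ contains exactly one atom of $p(y,\cdot)$ for $\nu$-almost every $y$.
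\end{itemize}
\end{theorem}

We shall adjoin a sign to the Wiener space in such a way that the germ $\sigma$-field at time zero stays trivial. The law $\nu$ has many lifts to this extension. We show that for a generic lift the innovation determines both the path and the sign; the path, as a function of the innovation, is then the required shift. Throughout, $\nu=L\cdot\mu$ and $\gamma=1-2\alpha\in(0,1]$ are fixed, and $\sign 0=1$.

\subsection{A two-sheeted extension of the Wiener space}

For $k\geq0$ let $t_k=2^{-k-1}$, let $e_k\in H$ be the unit vector with
$$
\dot e_k=(t_k-t_{k+1})^{-1/2}\,1_{(t_{k+1},t_k]}\,(1,0,\ldots,0)\,,
$$
and let $\xi_k(y)=\int_0^1(\dot e_k,dy)$ be the corresponding normalized increment of the path $y$. Fix a sequence $(n_k)$ of positive integers in which every positive integer occurs infinitely often, and put
$$
c_k=\sign\sin(n_k\xi_k)\,.
$$
Under $\mu$ the $c_k$ are independent symmetric signs.

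Let $\Omega=W\times\{-1,1\}$, with coordinates $(Y,\eps)$. Let $Q$ and $P_0$ be the products of $\mu$ and of $\nu$, respectively, with the uniform law. Functions on $W$, such as $L_t,\xi_k,c_k$, are evaluated at $Y$ unless another argument is shown. Define
$$
\eps_0=\eps\,,\qquad\eps_{k+1}=\eps_kc_k\,.
$$
Under both $Q$ and $P_0$, each $\eps_k$ is a symmetric sign independent of $Y$. The sequence $(\eps_k)$ is bounded and orthonormal in $L^2(Q)$, so
\begin{equation}\label{weak}
E_Q[\eps_kf]\to0\qquad\text{for every }f\in L^1(Q)\,.
\end{equation}
For $t\geq t_k$ set
$$
\calG_t=\sigma(\eps_k,\,Y|_t)\,,\qquad\calG^k_t=\sigma(\eps_k,\,Y_s-Y_{t_k}:t_k\leq s\leq t)\,.
$$
The first $\sigma$-field does not depend on the choice of $k$, and the second increases to the first as $k\to\infty$. We complete $\calG_t$ for $Q$ and take $\calG_0$ trivial. Then $Y$ is a $(Q,(\calG_t))$-Brownian motion.

\begin{lemma}
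Every $(Q,(\calG_t))$-martingale is a constant plus a stochastic integral with respect to $Y$.
\end{lemma}

\begin{proof}
On $[t_k,1]$ the filtration is that of the increments of $Y$, enlarged by the independent $\sigma$-field $\calG_{t_k}$. So each $f\in L^2(Q)$ is the sum of $E_Q[f|\calG_{t_k}]$ and a stochastic integral over $[t_k,1]$. It remains to see that $E_Q[f|\calG_{t_k}]\to E_Q[f]$, and we may assume that $f$ is $\calG^j_1$-measurable for some $j$. Now $\eps_j=c_j\eps_{j+1}$, where $c_j$ is a symmetric sign, and $c_j$, $\calG_{t_{j+1}}$ and the increments after $t_j$ are independent. Hence $\calG^j_1$ is independent of $\calG_{t_{j+1}}$, and the claim follows.
\end{proof}

Thus (C) applies on $\Omega$. An \emph{elementary drift of level $k$} is a bounded process $\beta=\sum_i\beta_i1_{(s_i,s_{i+1}]}$, where $t_k\leq s_0<\cdots<s_l=1$ and $\beta_i$ is $\calG^k_{s_i}$-measurable. It is also of every higher level. Since $\calG^k_t$ increases to $\calG_t$, any predictable $b$ with $\int_0^1|b_s|^2ds<\infty$ $P_0$-a.s. is a limit of elementary drifts in $L^2(ds)$, in $P_0$-probability.

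\subsection{The lifts of $\nu$}

Let $\calK=\{g\in L^\infty(\nu):|g|\leq\gamma\}$, and write $g_t=E_\nu[g|\calB_t]$. With $r_j=1-2^{-j}$, we give $\calK$ the metric
$$
\sum_{j\geq1}2^{-j}\|g_{r_j}-g'_{r_j}\|_{L^2(\nu)}\,.
$$
It is a metric because the $\calB_{r_j}$ generate $\calB_1$, and it is complete by the martingale convergence theorem. For $g\in\calK$ put
$$
P_g=(1+\eps g)\cdot P_0\,.
$$
This is a probability under which $Y$ has law $\nu$, and $P_g\leq2P_0$. Let $K^g,b^g,B^g$ be its density process with respect to $Q$, its drift and its innovation. We have $K^0_t=L_t$, and $K^g_r=L_r(1+\eps g_r)$ for $r\geq\half$. Convergence in $\calK$ therefore implies convergence of $P_g$ in total variation on each $\calG_{r_j}$.

Fix $r=r_j$. The variable $X_r=(Y|_r,\eps)$ takes its values in the Banach space $C_0([0,r],\R^d)\times\R$, on which we use $\dist(x,x')=1\wedge\|x-x'\|$. Define
$$
\Phi_r(g)=\inf_FE_{P_g}\big[\dist(X_r,F(B^g|_r))\big]\,,
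$$
where $F$ runs through the Borel maps. Continuous maps are dense for convergence in measure, so they give the same infimum. For continuous $F$ the expectation is continuous in $g$, by Lemma \ref{cont-lemma}. Hence $\Phi_r$ is upper semicontinuous on $\calK$.

The main step is to halve $\Phi_r$ by a small perturbation. On the sheet $\{\eps_k=1\}$ we replace the drift by an elementary one, for which the path can be computed from the innovation. The other sheet absorbs the resulting change in the law of $Y$. A further small drift on $(t_{k+1},t_k]$ lets the innovation reveal which sheet we are on.

\begin{lemma}\label{half-lemma}
If $g\in\calK$ and $\|g\|_\infty<\gamma$, there are $g^n\in\calK$ such that $g^n\to g$ in $L^2(\nu)$ and $\limsup_n\Phi_r(g^n)\leq\half\Phi_r(g)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Here $P_g\sim P_0$, and the process
$$
G_t=K^g_t/L_t=E_{P_0}[1+\eps g\,|\,\calG_t]
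$$
satisfies $|G_t-1|\leq\|g\|_\infty<\gamma$. Choose elementary drifts $\beta^n$ converging to $b^g$ in $L^2(ds)$, in $P_0$-probability. Since $L_t\to1$ in $L^1(\mu)$ as $t\to0$, we can choose $k=k(n)\geq n$ so that
$$
n_k=n\,,\qquad\beta^n\text{ is of level }k\,,\qquad E|L_{t_k}-1|\leq n^{-2}\,.
$$
Let $S_n=\{\eps_k=1\}$ and $\eta_n=\pi/(2n)$, and let $\psi(x)$ be the point of $[-\gamma/2,\gamma/2]$ nearest to $x$. For $t\geq t_k$ define, $P_0$-almost surely,
$$
M^n_t=\big(1+c_k\psi(\eta_n\xi_k)\big)\,\frac{L_{t_k}}{L_t}\,
\exp\left(\int_{t_k}^t(\beta^n_s,dY_s)-\half\int_{t_k}^t|\beta^n_s|^2ds\right).
$$
This is its initial value times the stochastic exponential of $\int_{t_k}^\cdot(\beta^n-b^0,dB^0)$, so it is a continuous $P_0$-local martingale. Let $\zeta_n$ be the first $t\geq t_k$ with $|M^n_t-1|=\gamma$, or $1$ if there is none. The stopped process is a bounded martingale.

The set $S_n$ has one point above each $y\in W$, and the law of $Y$ under $P_0(\cdot|S_n)$ is $\nu$. So there is $\phi_n\in\calK$ with $M^n_{\zeta_n}=1+\phi_n(Y)$ on $S_n$. Put $g^n=c_0\cdots c_{k-1}\phi_n\in\calK$, so that
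$$
1+\eps g^n=1+\eps_k\phi_n\,.
$$
We write $K^n,J^n,b^n,B^n$ for the objects of (C) attached to $P_{g^n}$. For $t\geq t_k$ we have $K^n_t=L_t(1+\eps_kE_\nu[\phi_n|\calB_t])$. On the other hand $S_n\in\calG_{t_k}$, so that
\begin{equation}\label{sheet}
K^n_t=L_t\,M^n_{t\wedge\zeta_n}\qquad P_0\text{-a.s. on }S_n,\quad t\geq t_k\,.
\end{equation}
Comparing at $t=t_k$ gives $E_\nu[\phi_n|\calB_{t_k}]=c_k\psi(\eta_n\xi_k)$. Hence, on all of $\Omega$,
\begin{equation}\label{initial}
K^n_{t_k}=L_{t_k}\big(1+\eps_{k+1}\psi(\eta_n\xi_k)\big)\qquad Q\text{-a.s.}
\end{equation}
Taking the bracket with $Y$ in (\ref{sheet}) gives
\begin{equation}\label{elementary}
b^n=\beta^n\ \text{ a.e. on }[t_k,1]\,,\qquad P_0\text{-a.s. on }S_n\cap\{\zeta_n=1\}\,.
\end{equation}

\emph{Step 2: convergence.} The drift $\beta^n$ vanishes before $t_k$, so the exponential in $M^n$ converges to $K^g$ uniformly, in $P_0$-probability. Also $L_{t_k}\to1$ and $\psi(\eta_n\xi_k)\to0$ in $Q$-probability, hence in $P_0$-probability, and $\inf_tL_t>0$ $P_0$-a.s. Therefore $\sup_{t\geq t_k}|M^n_t-G_t|\to0$ in $P_0$-probability. It follows that $P_0(\zeta_n<1)\to0$ and, by bounded convergence, that
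$$
\|g^n-g\|_{L^2(\nu)}^2=2E_{P_0}\big[1_{S_n}|M^n_{\zeta_n}-G_1|^2\big]\to0\,.
$$

\emph{Step 3: the innovation reveals $\eps_k$.} As $\eps_{k+1}$ is $\calG_{t_{k+1}}$-measurable, the process
$$
\eta_n^{-1}(K^n_t-1)-\int_0^t\eps_{k+1}(\dot e_k,dY_s)\,,\qquad t\leq t_k\,,
$$
is a $Q$-martingale. By (\ref{initial}), the $L^1(Q)$-norm of its final value is at most
$$
\eta_n^{-1}\Big(\tfrac32E|L_{t_k}-1|+E|\psi(\eta_n\xi_k)-\eta_n\xi_k|\Big)\,,
$$
which tends to zero since $\xi_k$ is a standard Gaussian variable. By Lemma \ref{cont-lemma},
$$
\int_0^{t_k}|\eta_n^{-1}J^n_s-\eps_{k+1}\dot e_k(s)|^2ds\to0\qquad\text{and}\qquad\sup_{t\leq t_k}|K^n_t-1|\to0
$$
in $Q$-probability. So the first convergence also holds with $b^n=J^n/K^n$ in place of $J^n$. Integrating against $\dot e_k$, we obtain
$$
n\,\xi_k(B^n|_{t_k})=n\,\xi_k(Y)-\frac\pi2\,\eps_{k+1}+o(1)
$$
in $Q$-probability. Since $n_k=n$ and $\eps_{k+1}c_k=\eps_k$, this gives
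$$
\cos\big(n\,\xi_k(B^n|_{t_k})\big)=\eps_{k+1}\sin(n\xi_k(Y))+o(1)=\eps_k\,|\sin(n\xi_k(Y))|+o(1)\,.
$$
Under $Q$, the variable $|\sin(n\xi_k(Y))|$ converges in law to the modulus of the sine of a uniform angle, which has no atom at zero. The event
$$
\hat S_n=\big\{\cos\big(n\,\xi_k(B^n|_{t_k})\big)>0\big\}
$$
therefore satisfies $Q(\hat S_n\,\triangle\,S_n)\to0$. Since $P_{g^n}\leq2P_0\ll Q$, also $P_{g^n}(\hat S_n\,\triangle\,S_n)\to0$.

\emph{Step 4: estimation of $X_r$.} Fix a continuous map $F$. We define an estimate of $X_r$ which is a Borel function of $B^n|_r$. Off $\hat S_n$ we use $F(B^n|_r)$. On $\hat S_n$ we set $\hat Y=0$ on $[0,t_k]$ and solve
$$
\hat Y_t=B^n_t-B^n_{t_k}+\int_{t_k}^t\beta^n_s\,ds\,,\qquad t_k\leq t\leq r\,,
$$
where $\beta^n$ is evaluated at $\eps_k=1$ and at the increments of $\hat Y$. As $\beta^n$ is elementary of level $k$, this is an explicit recursion with finitely many steps. The estimate is then $(\hat Y,\,(c_0\cdots c_{k-1})(\hat Y))$.

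On $\hat S_n\cap S_n\cap\{\zeta_n=1\}$, relation (\ref{elementary}) shows that $\hat Y=Y-Y_{t_k}$ on $[t_k,r]$. The signs $c_0,\ldots,c_{k-1}$ depend only on these increments, so $\eps$ is recovered exactly. The error is thus at most $\sup_{t\leq t_k}|Y_t|$, which tends to zero. By Steps 2 and 3, and then by Lemma \ref{cont-lemma},
\begin{align*}
\Phi_r(g^n)&\leq E_{P_{g^n}}\big[1_{S_n^c}\dist(X_r,F(B^n|_r))\big]+o(1)\\
&=E_{P_g}\Big[\frac{1-\eps_k}2\,\dist(X_r,F(B^g|_r))\Big]+o(1)\,.
\end{align*}
By (\ref{weak}), the last expression tends to $\half E_{P_g}[\dist(X_r,F(B^g|_r))]$. We conclude by taking the infimum over $F$.
\end{proof}

\begin{proposition}\label{generic-prop}
There is a dense $G_\delta$ set of $g\in\calK$ for which $|g|=\gamma$ $\nu$-a.s. and $(Y,\eps)$ is $P_g$-a.s. a Borel function of $B^g$.
\end{proposition}

\begin{proof}
Let $r=r_j$, let $O\subset\calK$ be open and nonempty, and put $\iota=\inf_O\Phi_r\leq1$. If $g\in O$, then $sg\in O$ for $s<1$ close to $1$, and Lemma \ref{half-lemma} gives $\iota\leq\half\Phi_r(sg)$. Letting $s\to1$ and using upper semicontinuity, we get $\iota\leq\half\Phi_r(g)$. Hence $\iota\leq\iota/2$, that is, $\iota=0$. So the open sets $\{\Phi_{r_j}<1/l\}$, $j,l\geq1$, are dense. For $g$ in their intersection, every $X_{r_j}$, and hence $(Y,\eps)$, is almost surely a function of $B^g$.

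The norm $\|g\|_{L^2(\nu)}=\sup_j\|g_{r_j}\|_{L^2(\nu)}$ is lower semicontinuous on $\calK$, so the set where it equals its maximum $\gamma$ is a $G_\delta$. We check that this set is dense. Let $g\in\calK$ and $r=r_j$. Under $\nu$, the conditional law of the first coordinate of $W_1$ given $\calB_r$ has no atoms. There is therefore a variable $\upsilon$, uniform on $[-\gamma,\gamma]$, which is independent of $\calB_r$ under $\nu$. Then $g'=\gamma\sign(g_r-\upsilon)$ has modulus $\gamma$ and satisfies $g'_r=g_r$, so its distance to $g$ is at most $2^{1-j}$. Baire's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{two-thm}}

Take $g$ as in Proposition \ref{generic-prop}, and let $\Psi:W\to\Omega$ be a Borel map with $\Psi(B^g)=(Y,\eps)$ $P_g$-a.s. Then $\Psi$ is an isomorphism from $(W,\mu)$ onto $(\Omega,P_g)$, with inverse $B^g$. By (B), $\calG_t$ and $\sigma(B^g|_t)$ have the same $P_g$-completion, so $\Psi$ also identifies the two filtrations. Consequently
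$$
U=Y\circ\Psi=I_W+u\,,\qquad\dot u=b^g\circ\Psi\,,
$$
is an adapted shift, and $U\mu=\nu$.

The conditional law of $\eps$ given $Y$ has weights $(1\pm g)/2$, which are $\alpha$ and $1-\alpha$ in some order. This gives the value of $\calI(U)$, invertibility for $\alpha=0$, and (i). By (C),
$$
\hat p=\frac{1+\eps g}2\circ\Psi\,,\qquad\rho(-\delta u)=\frac1{K^g_1}\circ\Psi=\frac1{L\,(1+\eps g)}\circ\Psi\,.
$$
Hence $m=2$. Also $E[\rho(-\delta u)]=Q(K^g_1>0)$, which proves (ii). By (\ref{follmer}),
$$
\calE(U)=H(P_g|Q)=H(\nu|\mu)+\chi(\alpha)\,.
$$
Finally, for $r\geq\half$ the event $\{\eps=\sign g_r\}$ belongs to $\calG_r$ and has exactly one point above each $y$. Its $P_g$-probability is $\half(1+E_\nu|g_r|)$, which tends to $1-\alpha$ as $r\to1$. Its preimage under $\Psi$, modified on a null set, is the set $A$ of (iii). \qed

\begin{remark}\label{rem-adapted}
For $\alpha=0$ and $\nu\sim\mu$ of finite entropy, $U$ has a two-sided almost sure inverse, although $\Delta(U)=\log2$ and $E[\rho(-\delta u)]=\half$. So the Girsanov condition cannot simply be deleted from the theorem of \cite{U09}. In \cite[Theorem 3]{U14}, the implication from left invertibility to $\Delta=0$ is proved using an adapted inverse, and our example shows that it has to be read with this restriction.
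\end{remark}

\section{The energy of the $N$-to-one shifts}\label{finite-sec}

We can now show that Corollary \ref{bound-cor}(ii) is optimal, for every $N$ and for every law.

\begin{theorem}\label{range-thm}
Let $H(\nu|\mu)<\infty$, $2\leq N\leq\infty$ and $0<D<(N-1)\log2$. There is an $N$-to-one adapted shift $U$ representing $\nu$ with $\Delta(U)=D$. If $\nu\sim\mu$, it can be chosen to be a Girsanov shift, and these are the only finite values of $\Delta$ for $N$-to-one Girsanov shifts representing $\nu$.
\end{theorem}

\begin{proof}
The last assertion follows from Corollary \ref{bound-cor} and Theorem \ref{known-thm}. For $N=2$, apply Theorem \ref{two-thm} with $\chi(\alpha)=D$.

Let $3\leq N<\infty$ and argue by induction. Choose $\alpha\in(0,\half)$ such that
$$
0<D-\chi(\alpha)<(1-\alpha)(N-2)\log2\,.
$$
If $D\leq\log2$, this is achieved by taking $\chi(\alpha)$ slightly below $D$; otherwise, by taking $\alpha$ small. Let $U_0$ be given by Theorem \ref{two-thm}. By part (iii) of that theorem we can choose $r$ and $A$ so that
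$$
D'=\frac{D-\chi(\alpha)}{\mu(A)}<(N-2)\log2\,.
$$
The induction hypothesis, applied to $\mu$ itself, provides an $(N-1)$-to-one Girsanov shift $T$ with $T\mu=\mu$ and $\calE(T)=D'$. By Lemma \ref{op-lemma}, $U=U_0\circ T_{r,A}$ represents $\nu$ and has excess $\chi(\alpha)+\mu(A)D'=D$. Its multiplicity is $(N-1)+1=N$, and it is a Girsanov shift if $U_0$ is.

For $N=\infty$, write $D=\sum_{j\geq0}\chi(\alpha_j)$ with $\alpha_j\in(0,\half)$; necessarily $\alpha_j\to\half$. Theorem \ref{two-thm} gives a shift $U_0$ for $(\nu,\alpha_0)$ and shifts $T_j$ for $(\mu,\alpha_j)$, $j\geq1$. Let $T$ act by $T_j$ on the rescaled increments of the path over $[1-2^{1-j},1-2^{-j}]$, for each $j\geq1$. This is an adapted shift which preserves $\mu$, with energy $\sum_{j\geq1}\chi(\alpha_j)$. Its fibres are diffuse, because $\hat p_T\leq\prod_{j\geq1}(1-\alpha_j)=0$. Its Girsanov exponential is a product of independent factors $\rho_j$ of mean one, and $E[\sqrt{\rho_j}]\geq e^{-\chi(\alpha_j)/2}$ by Jensen's inequality and (\ref{energy}). By Kakutani's theorem on product martingales, $T$ is a Girsanov shift. Then $U=U_0\circ T$ has diffuse fibres and the required properties.
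\end{proof}

\section{The least energy of an invertible representation}\label{minimal-sec}

It remains to show that the lower bound of Theorem \ref{entropy-thm} is attained. We follow the solution of (\ref{sde}) for as long as the noise determines it, and we use Theorem \ref{two-thm} only afterwards.

\begin{proposition}\label{attain-prop}
Let $H(\nu|\mu)<\infty$ and $0\leq\alpha<\half$. There is an adapted shift $U$ representing $\nu$ with $\Delta(U)=\theta(\nu)\chi(\alpha)$ and $\calI(U)=\theta(\nu)h(\alpha)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the strong part.} Let $\Pi_t(y,\cdot)$ be the image of $\Pi(y,\cdot)$ under restriction to $[0,t]$. By (B), $y\mapsto\Pi_t(y,\cdot)$ is $\calF_t$-measurable. Let $\tau(y)$ be the largest $t\in[0,1]$ for which $\Pi_t(y,\cdot)$ is a Dirac mass; it exists by continuity of the paths. Then $\tau$ is a stopping time and $\mu(\tau<1)=\theta(\nu)$. Let $\hat U(y)$ be the path charged by $\Pi_{\tau(y)}(y,\cdot)$, extended as a constant after $\tau(y)$. The process $\hat U$ is continuous and adapted.

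By (A) there is a $(\calB_{t+})$-stopping time $\sigma$ equal to $\tau\circ V$ $\nu$-a.s. Writing $w^\sigma=w(\cdot\wedge\sigma)$, we have $w^\sigma=\hat U(V(w))$ $\nu$-a.s. Since $V\nu=\mu$, the pair $\omega=(\tau,\hat U)$ has under $\mu$ the law of $(\sigma,w^\sigma)$ under $\nu$. Moreover the definition of $V$ turns into
\begin{equation}\label{strong}
\hat U_t=W_{t\wedge\tau}-\int_0^{t\wedge\tau}\dot v_s(\hat U)\,ds\qquad\mu\text{-a.s.}
\end{equation}

On $\{\sigma<1\}$ let $\nu_\omega$ be the conditional law under $\nu$ of $\Theta_\sigma w$ given $(\sigma,w^\sigma)=\omega$. Under $\mu$ the corresponding conditional law is $\mu$, by the strong Markov property. The variable $L_\sigma$ is a function of $(\sigma,w^\sigma)$ by (A), so it is the density of the law of this pair under $\nu$ with respect to its law under $\mu$. The chain rule for entropy, and (\ref{follmer}) applied to $L_\sigma\cdot\mu$, give
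\begin{equation}\label{chain}
H(\nu|\mu)=\half E\int_0^\tau|\dot v_s(\hat U)|^2ds+E\big[1_{\{\tau<1\}}H(\nu_\omega|\mu)\big]\,.
\end{equation}
In particular $\nu_\omega$ has finite entropy almost surely.

\emph{Step 2: a measurable choice.} Let $\Gamma$ be the set of pairs $(\kappa,a)$, with $\kappa$ a probability on $W$ and $a\in L^2_a(\mu,H)$, such that $T=I_W+a$ satisfies
$$
T\mu=\kappa\,,\qquad\calE(T)=H(\kappa|\mu)+\chi(\alpha)\,,\qquad\calI(T)=h(\alpha)\,.
$$
We claim that $\Gamma$ is a Borel subset of the product of these two Polish spaces. The first condition is closed, and entropy is lower semicontinuous. For the third, take increasingly fine finite Borel partitions $\calP_n$ of $W$ which separate points. By monotone convergence, $\calI(T)$ is the supremum of the conditional entropies of $\calP_n$ given $T$. Each of these equals
$$
\inf_fE\big[-\log f_{\calP_n(w)}(T(w))\big]\,,
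$$
where $\calP_n(w)$ is the cell containing $w$, and $f$ runs through the continuous maps from $W$ to the probability vectors indexed by $\calP_n$, with entries bounded away from zero. This infimum is upper semicontinuous in $a$, which proves the claim.

By Theorem \ref{two-thm}, the section of $\Gamma$ above any $\kappa$ of finite entropy is nonempty. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} provides a universally measurable selection. Composing it with $\omega\mapsto\nu_\omega$ and discarding a null set, we get a Borel map $\omega\mapsto a^\omega$ with $(\nu_\omega,a^\omega)\in\Gamma$ almost surely. We take a version $\dot a^\omega_s(w)$ which is jointly measurable in $\omega$ and, predictably, in $(s,w)$, and we put $T^\omega=I_W+a^\omega$.

\emph{Step 3: concatenation.} With $\omega=(\tau,\hat U)$, define
$$
\dot u_t=-\dot v_t(\hat U)\ \text{ for }t\leq\tau\,,\qquad
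\dot u_t=(1-\tau)^{-1/2}\,\dot a^\omega_{(t-\tau)/(1-\tau)}(\Theta_\tau w)\ \text{ for }t>\tau\,.
$$
This drift is adapted. By (\ref{strong}), $U=I_W+u$ agrees with $\hat U$ up to time $\tau$, and on $\{\tau<1\}$ we have $\Theta_\tau U=T^\omega(\Theta_\tau w)$. Given $\omega$, the path $\Theta_\tau w$ has law $\mu$, so $\Theta_\tau U$ has law $\nu_\omega$. Thus $(\tau,U)$ has under $\mu$ the law of $(\sigma,I_W)$ under $\nu$. In particular $U\mu=\nu$ and $\tau=\sigma\circ U$ almost surely. By (\ref{chain}),
$$
\calE(U)=\half E\int_0^\tau|\dot v_s(\hat U)|^2ds+E\big[1_{\{\tau<1\}}\calE(T^\omega)\big]=H(\nu|\mu)+\theta(\nu)\chi(\alpha)\,.
$$
Finally $U$ determines $\omega$, and $\omega$ determines $w|_\tau$ by (\ref{strong}). Conditioning first on $\omega$, we find that $\hat p_U=1$ on $\{\tau=1\}$ and $\hat p_U=\hat p_{T^\omega}(\Theta_\tau w)$ on $\{\tau<1\}$. Hence $\calI(U)=\theta(\nu)h(\alpha)$.
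\end{proof}

\begin{theorem}\label{region-thm}
Let $H(\nu|\mu)<\infty$. A pair $(D,I)\in[0,\infty)\times[0,\infty]$ equals $(\Delta(U),\calI(U))$ for some adapted shift $U$ representing $\nu$ if and only if
$$
D+I\geq\theta(\nu)\log2\qquad\text{and}\qquad(D>0\ \text{ or }\ I=0)\,.
$$
In particular,
$$
\min\Big\{\half E[|u|_H^2]:\ U\mu=\nu,\ U\text{ invertible}\Big\}=H(\nu|\mu)+\theta(\nu)\log2\,.
$$
\end{theorem}

\begin{proof}
The conditions are necessary by Theorems \ref{entropy-thm} and \ref{known-thm}. Conversely, the pair $(0,0)$ is allowed only when $\theta(\nu)=0$, and Proposition \ref{attain-prop} then realizes it. The pairs with $D>0$ and $I=\infty$ are realized by the shifts with diffuse fibres in the proof of Theorem \ref{range-thm}.

In the remaining case, $D>0$ and $I<\infty$, we can write $(D,I)=s\,(\chi(\alpha),h(\alpha))$ with $\alpha\in[0,\half)$ and $s=(D+I)/\log2\geq\theta(\nu)$. Let $U_0$ be given by Proposition \ref{attain-prop}, and let $T$ be given by Theorem \ref{two-thm} for $(\mu,\alpha)$. Choose finitely many sets $A_i\in\calB_{1/2}$ with $\sum_i\mu(A_i)=s-\theta(\nu)$. By Lemma \ref{op-lemma}, composing $U_0$ on the right with the shifts $T_{1/2,A_i}$ produces the pair $(D,I)$. The last assertion is the case $I=0$.
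\end{proof}

\begin{corollary}
For every $\nu$ of finite entropy, the ranges of $\Delta$ are those displayed in the table of the Introduction.
\end{corollary}

\begin{proof}
The upper right entry is Theorem \ref{range-thm}, and the lower left entry is the case $I=0$ of Theorem \ref{region-thm}.

For the lower right entry, $\Delta>0$ by Theorem \ref{known-thm}. Theorem \ref{range-thm} gives $N$-to-one shifts of arbitrarily small excess. Theorem \ref{region-thm} for $\nu=\mu$ gives invertible shifts preserving $\mu$ of any energy, and composing with them raises the excess by any amount without changing the multiplicity.

For the upper left entry, an invertible Girsanov shift has $\Delta=0$, which forces $\theta(\nu)=0$. Conversely, if $\theta(\nu)=0$ there is an invertible $U$ with $\Delta(U)=0$. By Corollary \ref{bound-cor}(i) it has $m=1$, so $E[\rho(-\delta u)]=E[1/L\circ U]=\mu(L>0)$, which is one when $\nu\sim\mu$.
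\end{proof}

\begin{remark}
In Tsirelson's equation, a functional of the solution is uniformly distributed on $[0,1)$ and independent of the driving Brownian motion \cite[Chapter IX, \S3]{RY}. Its law $\nu$ therefore has $\theta(\nu)=1$, and the least excess of an invertible shift representing it is exactly $\log2$. Switching the Tsirelson drift on at time $\half$, on an event of $\calB_{1/2}$ of given probability, shows that $\theta$ takes every value in $[0,1]$.
\end{remark}

\end{document}
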